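\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Synchronous Coordination and Asynchronous Design\\ with Many Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{pan} shows that, in coordination games with two actions, $T$ periods of simultaneous irreversible commitment guarantee the same outcome as the best division of the players into $T$ groups that move once each. The equivalence fails with three actions. We determine what replaces it when the action sets are arbitrary finite lattices and Pan's assumptions are imposed on pairs of actions. If no action can be raised more than $m$ times, a $T$-period design with $\min\{m,T\}$ moves per player reproduces the least monotone subgame perfect outcome of the synchronous game exactly. This number of moves is optimal: with any smaller number, $n$ players need $(\log n)^{1-o(1)}$ periods in the worst case. With one move per player and fixed $m,T\ge2$, the worst case is $\Theta(\log n/\log^{(m(T-1))}n)$ periods, where $\log^{(q)}$ is the $q$-fold logarithm. The same rate holds for a class that includes minimum effort games on networks.
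\end{abstract}

\section{Introduction}

Many coordination problems concern how much to do. Firms choose a plant size or a generation of a technology, and investors choose the size of a stake. Each is willing to go further when the others do, so there can be many Pareto-ranked equilibria. Timing helps to remove the low ones, because a player who commits early can draw the others after her.

Two timing structures are common. In the synchronous game, everyone may raise her commitment in each of $T$ periods. In an asynchronous design, a principal decides who may move in which period. \citet{pan} evaluates both by their least monotone subgame perfect Nash equilibrium (MSPNE) outcome. Pan proves that, with two actions, the principal can match the synchronous game while letting each player move only once. An example in the same paper shows that this fails with three actions. The obstacle is that a player may have to lead at one level of activity and follow at another.

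The goal of this paper is to find the equivalence for any number of actions and to measure its limits. Let $m$ be the number of times an action can be raised, so that $m=1$ in the binary case. We first show that every assignment of moves to periods has a least MSPNE outcome, and we characterize it. We then prove that $\min\{m,T\}$ moves per player reproduce the synchronous outcome in $T$ periods. The case $m=1$ is Pan's equivalence theorem.

The threshold is sharp. If one move is taken away, no number of periods that depends only on $m$ and $T$ makes up for it. The loss is nevertheless small compared with the number $n$ of players. With a single move each, $4m^2(T-1)^2\log_2(4n)$ periods always suffice, and for fixed $m,T\ge2$ the exact worst-case order is
\[
\frac{\log n}{\log^{(m(T-1))}n}.
\]
For instance, with three actions it can take order $\log n/\log\log n$ asynchronous periods to replace two synchronous ones, and it never takes more.

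Our main tool is a \emph{plan}: an increasing path of action profiles in which each raise is justified by the raises that it triggers. The least MSPNE outcome is the highest end point of a plan that fits the timing structure. A player appears at most $m$ times in a plan, which gives the equivalence. Forcing several of her raises into one period leads to a graph colouring problem, which we solve by ordering the players roughly by Katz centrality.

Lastly, we examine Pan's deviation-proof condition, which is more demanding when there are many actions. The result for single moves holds without it in a class of effort games. Two examples show that it cannot be dropped in general, even if one asks only for approximate equivalence.

\subsection{Related Literature}

The closest work is \citet{pan}, from which we take the model, the solution concept, the form of the assumptions and the use of weakest link games. Our Theorem~\ref{thm:char} extends Pan's characterizations of the least outcome (Theorems 1 and 2 there), and our Theorem~\ref{thm:equiv} extends Pan's equivalence (Theorem 3 there). Plans take the place of the elimination trees behind Pan's directed tree-depth, which is one plus the cycle rank of \citet{eggan}. That irreversible moves can select the efficient equilibrium goes back to \citet{fs} and \citet{gale95}. \citet{gale01} studies irreversibility with general action sets, and \citet{di} study gradual commitment by two players.

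Our colouring problem is a directed relative of the 2-ranking problem. \citet{kns} show that trees need $\Theta(\log n/\log\log n)$ colours in the worst case, and \citet{bdjm} obtain $\Theta(\log n/\log^{(t+1)}n)$ for treewidth $t$. The construction in Lemma~\ref{lem:lower1} adapts the recursion of \citet{bdjm}; the new task is to fit it into $m$ forests of depth $T$. Their upper bound does not apply, since a union of forests can have large treewidth. Our upper bound uses the index of \citet{katz}. Logarithmic layers of such weights are also used, for a different colouring problem, by \citet{flc}.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:char} characterizes the least MSPNE outcome. Section~\ref{sec:equiv} contains the equivalence and its limits. Section~\ref{sec:ext} relaxes the deviation-proof condition, and Section~\ref{sec:conc} concludes. Examples and longer proofs are in the appendices.

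\section{Model Setup}\label{sec:model}

\subsection{Stage Game}

There is a finite set $N$ of players. Player $i$ has a finite lattice of actions $A_i$ with least element $0$, and a payoff $u_i$ on $A=\prod_jA_j$. Her \emph{height} $m_i\ge1$ is the largest number of strict increases along a chain in $A_i$. The leading case is $A_i=\{0,1,\dots,m_i\}$. Profiles carry the product order. When $i$ is clear from the context, $(k,x)$ denotes the profile $x$ with $x_i$ replaced by $k$.

\begin{assumption}\label{ass}
For every player $i$, all $b,k\in A_i$ and all profiles $x\le z$:
\begin{enumerate}
\item Single crossing (SC): $u_i(k,x)>u_i(k\wedge b,x)$ implies $u_i(k\vee b,z)>u_i(b,z)$.
\item Common interests (CI): if $b<k$, then $u_i(k,z)>u_i(b,z)$ implies $u_i(k,z)>u_i(b,x)$.
\item Deviation-proofness (DP): if $b<k$, then $u_i(k,z)\ge u_i(b,x)$ implies $u_i(k,z)\ge u_i(b,z)$, and the same holds with both inequalities strict.
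\end{enumerate}
\end{assumption}

SC follows from the quasisupermodularity and single crossing conditions of \citet{ms}. CI holds whenever payoffs are non-decreasing in the others' actions. DP says that a raise which pays once the others have responded is not regretted afterwards.

With two actions, Pan's Assumption 1 implies ours.\footnote{Only CI needs an argument. Let $u_i^*(x)=\max_bu_i(b,x)$, and suppose $u_i(1,z)>u_i(0,z)$ and $x_{-i}<z_{-i}$. Pan's common interests condition gives $u_i(1,z)=u_i^*(z)\ge u_i^*(x)\ge u_i(0,x)$. Its tie-break rule, read as a condition on $u_i^*$, excludes equality throughout.} For an example with many actions, let $a_i$ be the scale of a project that succeeds when $a_i\le d_i(a_{-i})$, where $d_i$ is any non-decreasing function. Let the payoff be $a_i$ after success and $-a_i$ after failure. This game satisfies Assumption~\ref{ass}. So on chains, the assumption allows every profile of non-decreasing best response functions. We maintain it until Section~\ref{sec:ext}.

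\subsection{Synchronous and Asynchronous Games}

A \emph{schedule} with $T$ periods is a sequence $\cN=(N_1,\dots,N_T)$ of sets whose union is $N$. The state starts at the profile $0$. At date $t$ the players in $N_t$ observe all past states and simultaneously choose actions at least as high as their current ones. The other players keep their actions. Payoffs depend only on the final state, which we call the outcome.

The \emph{synchronous game} is the schedule with $N_t=N$ for all $t$. A schedule has \emph{$r$ moves} if each player belongs to at most $r$ of the sets $N_t$. The schedules with one move are the partitions of $N$, which are Pan's asynchronous games.

\subsection{Solution Concept}

Histories of equal length are compared state by state. An MSPNE is a pure subgame perfect equilibrium in which each player's choice is non-decreasing in the history. A schedule \emph{guarantees} a profile $x$ if it has an MSPNE and every MSPNE outcome is at least $x$.

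\subsection{Graph Preliminaries}

Logarithms have base 2, and $\log^{(q)}$ is the $q$-fold iterate. Directed graphs have no loops. For a vertex $j$, let $B(j)=\{j\}\cup\{i:i\to j\}$.

\begin{definition}[Ranking]
A \emph{ranking} of a directed graph gives each vertex $j$ a date $\delta(j)\in\{1,2,\dots\}$ so that, for every $j$, the members of $B(j)$ with date at most $\delta(j)$ have distinct dates.
\end{definition}

We view a rooted forest as the directed graph with an arc from each vertex to each of its ancestors. A vertex is not its own ancestor, and roots have depth 1. Two vertices are \emph{relatives} if one is an ancestor of the other.

\begin{definition}[Forest Game]
Let $G_1,\dots,G_m$ be rooted forests on $N$. Their \emph{forest game} has $A_i=\{0,\dots,m\}$ and $u_i(a)=\sum_{k=1}^{a_i}\Delta_{ik}(a)$. Here $\Delta_{ik}(a)=1$ if, for every $1\le c\le k$, all relatives of $i$ in $G_c$ play at least $c$. Otherwise $\Delta_{ik}(a)=-3^k$.
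\end{definition}

Forest games satisfy Assumption~\ref{ass}. Indeed, let $b<k$ and let $x$ be any profile. If $\Delta_{ik}(z)=1$, then $u_i(k,z)=k>u_i(b,x)$. Otherwise
\[
u_i(k,z)\le k-1-3^k<-\sum_{c=1}^{k-1}3^c\le u_i(b,x).
\]
So every comparison in the assumption is decided by the sign of the non-decreasing function $\Delta_{ik}$.

\section{Arbitrary Schedules: Characterization}\label{sec:char}

\subsection{Recursive Characterization}

We say that player $i$'s raise from $c$ to $k$ is \emph{justified against $x$}, and write $c\prec_xk$, if $c<k$ and
\[
u_i(k,x)>u_i(b,x)\quad\text{whenever }c\le b<k.
\]
A justified raise remains justified when the state rises, and justified raises can be combined.

\begin{lemma}\label{lem:just}
(a) If $c\prec_xk$, $x\le z$, $c\le b$ and $k\not\le b$, then $b\prec_zb\vee k$. (b) The relation $\prec_x$ is transitive.
\end{lemma}

Fix a schedule with $T$ periods. We define backwards the set $S_t$ of profiles that nobody can upset from date $t$ on. Let $S_{T+1}=A$, and let $F_t(x)$ be the least element of $S_t$ that is at least $x$. For $t\le T$, the set $S_t$ consists of those $y\in S_{t+1}$ for which there are no $i\in N_t$ and $k\in A_i$ with
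\begin{equation}\label{eq:upset}
y_i\prec_zk,\qquad\text{where }z=F_{t+1}(k,y).
\end{equation}

\begin{lemma}\label{lem:closure}
Each $F_t$ is well defined and non-decreasing. If $y\le y'$, $y'\in S_t$, $i\in N_t$ and \eqref{eq:upset} holds, then $k\le y_i'$.
\end{lemma}

We write $\phi(\cN)=F_1(0)$, and $\phi(T)$ for its value in the synchronous game with $T$ periods.

\subsection{Combinatorial Characterization}

Unwinding the recursion produces a path of raises.

\begin{definition}[Plan]
Consider profiles $x^0<x^1<\dots<x^L$, where $L\ge0$. Step $l$ leads from $x^{l-1}$ to $x^l$. It changes only the action of its \emph{owner} $i(l)$, and it has a date $t(l)$. Its \emph{scope} is $I(l)=\{l,\dots,e(l)\}$, where $e(l)$ is the largest index such that steps $l+1,\dots,e(l)$ all have dates greater than $t(l)$. These data form a \emph{plan} from $x^0$ to $x^L$ if every step $l$ is justified against $x^{e(l)}$. The plan is \emph{feasible} for $\cN$ if $i(l)\in N_{t(l)}$ for all $l$.
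\end{definition}

Two facts are immediate. Scopes are nested: $l'\in I(l)$ implies $I(l')\subseteq I(l)$. Also, the steps whose scopes contain a given step have distinct dates, none later than the date of that step.

\begin{lemma}\label{lem:plan}
For all $t$ and $x$ there is a feasible plan from $x$ to $y=F_t(x)$ with all dates at least $t$. In particular, for each $i$ either $y_i=x_i$ or $x_i\prec_yy_i$.
\end{lemma}

The converse holds even after the steps are given new dates. What matters is that a single player leads whatever remains to be done in a scope.

\begin{lemma}\label{lem:redate}
Take any plan from $x^0$ to $x^L$ and any schedule $\cN$. Give the steps new dates $\delta(l)\ge t_0$ with $i(l)\in N_{\delta(l)}$. Suppose that, for each $l$, any two steps in $I(l)$ that share a new date no later than $\delta(l)$ have the same owner. Then $F_{t_0}(x^0)\ge x^L$ under $\cN$. The hypothesis on owners always holds for the original dates.
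\end{lemma}

Lemmas~\ref{lem:just}--\ref{lem:redate} use only SC. The other two conditions connect them to equilibrium.

\begin{theorem}\label{thm:char}
Every schedule $\cN$ has a least MSPNE outcome. It equals $\phi(\cN)$, and it is the greatest end point of a feasible plan from $0$.
\end{theorem}

The proof is in the appendix. If an equilibrium outcome satisfied \eqref{eq:upset}, player $i$ would commit to $k$ at date $t$, and monotonicity would prevent the others from punishing her. Conversely, it is an equilibrium for each mover at date $t$ and state $x$ to choose her coordinate of $F_t(x)$.

\section{Equivalent Characterization}\label{sec:equiv}

\subsection{Exact Equivalence}

\begin{theorem}\label{thm:equiv}
Every schedule $\cN$ with $T$ periods has $\phi(\cN)\le\phi(T)$. Equality holds for some schedule with $T$ periods in which each player $i$ moves at most $\min\{m_i,T\}$ times.
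\end{theorem}

\begin{proof}
A plan that is feasible for $\cN$ is feasible for the synchronous game, so the inequality follows from Theorem~\ref{thm:char}. Now take a synchronous plan from $0$ to $\phi(T)$. Player $i$ owns at most $m_i$ steps. Let her move only at the dates of those steps, or at date $T$ if she owns none. The plan remains feasible.
\end{proof}

With two actions this schedule is a partition, and we recover the equivalence of \citet{pan}.

\subsection{The Cost of Fewer Moves}

Suppose the principal can offer only $r$ moves but may add periods. Let $W_r(n,m,T)$ be the least $K$ with the following property. In every game with at most $n$ players and heights at most $m$, some schedule with $r$ moves and $K$ periods guarantees $\phi(T)$.

By Lemma~\ref{lem:redate}, an upper bound on $W_r$ calls for a ranking with few dates.

\begin{lemma}\label{lem:upper}
Let $d\ge1$. A directed graph with at most $n$ vertices and out-degrees at most $d$ has a ranking with at most $2(d+1)(2d+1)\log(4n)$ dates. For fixed $d$, it has one with $O(\log n/\log^{(d+1)}n)$ dates.
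\end{lemma}

The idea is to let central vertices go first. Few members of $B(j)$ can be nearly as central as $j$, so few must be separated. The iterated logarithm arises because $d$ out-neighbours cannot occupy $d+1$ different scales of centrality, and each vertex can be rounded at a scale that is left empty.

Forest games show that rankings are also necessary.

\begin{lemma}\label{lem:forest}
Let $G_1,\dots,G_m$ have depth at most $T$. In their forest game, $\phi(T)$ is the greatest profile. If $\cN$ guarantees this profile, then each $G_k$ has a ranking $\delta_k$ with $i\in N_{\delta_k(i)}$ for all $i$.
\end{lemma}

\begin{lemma}\label{lem:lower1}
Fix $m,T\ge2$ and let $q=m(T-1)$. For large $K$ there are $m$ forests of depth at most $T$, on a common set of $2^{O(K\log^{(q-1)}K)}$ vertices, such that every common ranking uses a date of at least $K$.
\end{lemma}

\begin{lemma}\label{lem:lowerr}
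Fix $p\ge2$. For large $K$ there are forests $G_1,\dots,G_p$ of depth at most $p$, on a common set of $2^{O(K\log K)}$ vertices, with the following property. If each $\delta_k$ is a ranking of $G_k$ with dates at most $K$, then $\delta_1(v),\dots,\delta_p(v)$ are distinct for some vertex $v$.
\end{lemma}

We can now state the limits of the equivalence. Asymptotic notation refers to $n\to\infty$ with $m,T,r$ fixed.

\begin{theorem}\label{thm:cost}\leavevmode
\begin{enumerate}
\item If $r\ge\min\{m,T\}$, then $W_r(n,m,T)=T$ for all $n\ge T$.
\item If $r<\min\{m,T\}$, let $q=\lceil m/r\rceil(T-1)$. Then $W_r(n,m,T)\le4q^2\log(4rn)$ for all $n$, and
\[
\Omega\Big(\frac{\log n}{\log\log n}\Big)\le W_r(n,m,T)\le O\Big(\frac{\log n}{\log^{(q)}n}\Big).
\]
\item With one move the upper order is attained: for all $m,T\ge2$,
\[
W_1(n,m,T)=\Theta\Big(\frac{\log n}{\log^{(m(T-1))}n}\Big).
\]
\item If $m=T=r+1$, the lower order is attained.
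\end{enumerate}
\end{theorem}

\begin{proof}
1. Theorem~\ref{thm:equiv} gives $W_r\le T$. A ranking of a rooted path of depth $T$ uses $T$ distinct dates, so Lemma~\ref{lem:forest} gives $W_r\ge T$.

2. The lower bound follows from Lemma~\ref{lem:forest} and Lemma~\ref{lem:lowerr}, with $p=r+1$ and $K=\lfloor\varepsilon\log n/\log\log n\rfloor$ for a small constant $\varepsilon>0$.

For the upper bounds, take a synchronous plan from $0$ to $\phi(T)$. Split each player's steps into at most $r$ groups of at most $\lceil m/r\rceil$ steps. For distinct groups $\alpha$ and $\beta$, draw an arc $\alpha\to\beta$ if a step of $\alpha$ lies in the scope of a step of $\beta$.

A step of date $t$ lies in the scopes of at most $t-1$ other steps. A group with an incoming arc contains a step of date at most $T-1$, so its out-degree is at most $q-1$. Rank the subgraph induced by these groups using Lemma~\ref{lem:upper}, with $d=q-1\ge1$ and at most $rn$ vertices. Give all other groups one additional, final date. This is a ranking of the whole graph, and its number of dates satisfies both upper bounds.

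Let each player move at the dates of her groups, or at the final date if she has none. Give each step the date of its group. If step $l$ belongs to $\beta$, every step in $I(l)$ belongs to a group in $B(\beta)$. Two such steps that share a date no later than that of $l$ are therefore in the same group. By Lemma~\ref{lem:redate} and Theorem~\ref{thm:char}, the schedule guarantees $\phi(T)$.

3. Under a partition, the rankings in Lemma~\ref{lem:forest} coincide. Apply Lemma~\ref{lem:lower1} with $K=\lfloor\varepsilon\log n/\log^{(q)}n\rfloor$. For small $\varepsilon$ the forests have at most $n$ vertices.

4. Modify the argument in part 2 by grouping only the steps of dates 1 and 2. A player who uses all $r+1$ dates has exactly one step at each, and we merge her steps of dates 1 and 2 into one group. For every other player, group these steps by date. A group with an incoming arc contains a step of date 1. It therefore contains at most one step of date 2 and has out-degree at most 1. Rank the groups as before with $K=O(\log n/\log\log n)$ dates, and move each step of date $t\ge3$ to date $K+t$. Nobody has more than $r$ moves, and Lemma~\ref{lem:redate} applies.
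\end{proof}

\section{Extension}\label{sec:ext}

\subsection{Effort Games}

The minimum effort game of \citet{vhbb} violates DP once it has three effort levels. We show that the result for partitions covers it nonetheless. Write $a\wedge k$ for the profile $a$ with every action capped at $k$.

\begin{definition}[Effort Game]
An \emph{effort game} has $A_i=\{0,\dots,m\}$ and $u_i(a)=\sum_{k=1}^{a_i}\Delta_{ik}(a)$. Each $\Delta_{ik}$ is a non-decreasing function of $(a\wedge k)_{-i}$, and $\Delta_{i,k+1}(a)>0$ implies $\Delta_{ik}(a)>0$.
\end{definition}

Effort games satisfy SC and CI. They include forest games and minimum effort games on directed networks. They also include the payoffs $\sum_{j\ne i}w_{ij}\min\{a_i,a_j\}-C_i(a_i)$, with $w_{ij}\ge0$ and $C_i$ convex with $C_i(0)=0$.

\begin{proposition}\label{prop:effort}
In an effort game, $\phi(\cN)$ is an MSPNE outcome of every schedule $\cN$, and it is the least one if $\cN$ is a partition. Hence, for fixed $m,T\ge2$, any profile guaranteed by the synchronous game with $T$ periods is guaranteed by a partition with $O(\log n/\log^{(m(T-1))}n)$ periods. This order is optimal among effort games.
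\end{proposition}

\subsection{General Games}

One might hope that strategic complementarities and positive spillovers alone give an approximate equivalence. They do not, in either direction.

\begin{proposition}\label{prop:nodp}
Among supermodular games with payoffs non-decreasing in the others' actions:
\begin{enumerate}
\item for each even $n\ge6$ there is a binary game with $n$ players and no dominant actions in which a partition guarantees the greatest profile in three periods, while the synchronous game needs at least $n/2-1$;
\item there is a game with heights 2 in which the synchronous game guarantees the greatest profile in two periods, while no partition of any length does.
\end{enumerate}
\end{proposition}

Examples~\ref{ex:one} and~\ref{ex:two} in the appendix prove the two claims.

\section{Conclusion}\label{sec:conc}

The equivalence of synchronous coordination and asynchronous design extends to many actions once a player may move as often as she can raise her action. With fewer than $\min\{m,T\}$ moves, the worst-case number of periods changes from $T$ to almost $\log n$, and for partitions we have found its exact order. For $2\le r<\min\{m,T\}$ we have the exact order only when $m=T=r+1$. In the remaining cases our bounds differ by a factor smaller than $\log\log n$.

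\appendix

\section{Omitted Examples}

\begin{example}\label{ex:one}
There are leaders $p_1,\dots,p_k$, followers $f_1,\dots,f_k$ and two further players $\alpha,\beta$, where $k=n/2-1$. Actions are binary, and
\begin{gather*}
u_{p_j}=a_{p_j}\Big(2\prod_{j'\ne j}a_{p_{j'}}-1\Big)+2\max\{a_{f_j},a_\alpha a_\beta\},\qquad u_{f_j}=a_{f_j}(2a_{p_j}-1),\\
u_\alpha=a_\alpha(2a_\beta-1),\qquad u_\beta=a_\beta(2a_\alpha-1).
\end{gather*}
Let $\alpha$ move first, the leaders second and the rest third. Then $\beta$ copies $\alpha$, so $\alpha$ chooses 1, and each follower copies her leader. After $a_\alpha=0$, a leader gets at least 1 from action 1 and gets 0 from action 0. So she chooses 1, and by monotonicity she also does so after $a_\alpha=1$. These strategies form the unique MSPNE, and everyone plays 1.

In the synchronous game, let $\alpha$ and $\beta$ choose 1 at every history. The game among the others, with $a_\alpha=a_\beta=1$ fixed, satisfies Assumption~\ref{ass}. Let them play an MSPNE of that game with the least outcome, ignoring the moves of $\alpha$ and $\beta$. This is an MSPNE of the whole game. Suppose a plan from $0$ in the reduced game contains a step of some leader. Then it contains a step of every leader, and all their scopes contain the last of these steps. This requires $k$ distinct dates. So for $T<k$, Theorem~\ref{thm:char} shows that every leader plays 0.
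\end{example}

\begin{example}\label{ex:two}
Two players $i\ne j$ choose $(b_i,c_i)\in\{0,1\}^2$, with
\[
u_i=-b_i+c_i(2b_j-1)+2c_j.
\]
In a partition, a player who moves last chooses $b_i=0$.

In the synchronous game with two periods, nobody raises $b_i$ at date 2, and $i$ raises $c_i$ exactly when $b_j=1$. Player $i$'s payoff as a function of the date 1 choices is thus
\[
-b_i+\max\{c_i,b_j\}(2b_j-1)+2\max\{c_j,b_i\}.
\]
If $b_j=0$ in equilibrium, then $c_i=0$, and $j$ gains by switching to $b_j=1$. So $b_1=b_2=1$, and the outcome is the greatest profile. An MSPNE exists in which both choose $(1,0)$ at date 1.
\end{example}

\section{Omitted Proofs}

\paragraph{Proof of Lemma~\ref{lem:just}.}
(a) Let $b\le b'<b\vee k$. Then $k\not\le b'$, so $c\le k\wedge b'<k$ and $u_i(k,x)>u_i(k\wedge b',x)$. By SC, $u_i(k\vee b',z)>u_i(b',z)$, and $k\vee b'=k\vee b$.

(b) Let $c\prec_xk\prec_xk'$ and $c\le b<k'$. If $k\le b$, then $u_i(b,x)<u_i(k',x)$ directly. Otherwise $u_i(b,x)<u_i(b\vee k,x)\le u_i(k',x)$, by (a) and because $k\le b\vee k\le k'$. \qed

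\paragraph{Proof of Lemma~\ref{lem:closure}.}
The map $F_{T+1}$ is the identity. Suppose $F_{t+1}$ is well defined and non-decreasing, and take $y,y',i,k$ as in the statement. If $k\not\le y_i'$, Lemma~\ref{lem:just}(a) shows that the raise from $y_i'$ to $k\vee y_i'$ is justified against $F_{t+1}(k\vee y_i',y')$. This contradicts $y'\in S_t$, and proves the second claim.

Now let $y=y'\wedge y''$ with $y',y''\in S_t$. Then $F_{t+1}(y)\le y'\wedge y''=y$, so $y\in S_{t+1}$. By the second claim, \eqref{eq:upset} would give $k\le y_i$, which is impossible. So $S_t$ is closed under meets. It contains the greatest profile, and hence $F_t(x)=\bigwedge\{y\in S_t:y\ge x\}$ is well defined and non-decreasing. \qed

\paragraph{Proof of Lemma~\ref{lem:plan}.}
We use downward induction on $t$, with the empty plan for $t=T+1$. Begin with a plan from $x$ to $F_{t+1}(x)$ with dates at least $t+1$. Its end point $v$ satisfies $v\in S_{t+1}$ and $v\le y$.

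If $v\notin S_t$, choose $i\in N_t$ and $k$ with $v_i\prec_zk$, where $z=F_{t+1}(k,v)$. Append this raise with date $t$, and then a plan from $(k,v)$ to $z$ with dates at least $t+1$. The scope of the new date $t$ step ends at $z$, and no other scope changes, so the result is a feasible plan. Lemma~\ref{lem:closure} gives $k\le y_i$, and so $v<z\le y$. Repeating this, we reach an element of $S_t$ between $x$ and $y$, which must be $y$.

By Lemma~\ref{lem:just}(a), every step is justified against $y$. The last claim follows by transitivity. \qed

\paragraph{Proof of Lemma~\ref{lem:redate}.}
Say that step $l$ is \emph{missing} from $y$ if $x^l_{i(l)}\not\le y_{i(l)}$. We prove the following claim by downward induction on $t$.

\emph{Let $y\in S_t$, $y\ge x^0$ and $E\le L$. If every missing step $l\le E$ has $\delta(l)\ge t$ and $e(l)\le E$, then no step $l\le E$ is missing, so $y\ge x^E$.}

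The lemma is the case $t=t_0$, $y=F_{t_0}(x^0)$, $E=L$. The claim is trivial when $t$ exceeds the last date of $\cN$.

Suppose that it fails at $t$, and let $l$ be the first missing step, so that $y\ge x^{l-1}$. Let $t'$ be the earliest new date of a missing step in $I(l)$. Then $t\le t'\le\delta(l)$. Hence the steps in $I(l)$ with new date $t'$ have a single owner $i\in N_{t'}$. Put $k=y_i\vee x_i^{e(l)}>y_i$ and $z=F_{t'+1}(k,y)$.

A step up to $e(l)$ that is missing from $z$ is missing from $y$, lies in $I(l)$ and is not owned by $i$. Its new date therefore exceeds $t'$, and its scope lies in $I(l)$. The claim for $t'+1$ gives $z\ge x^{e(l)}$. So every step of $i$ in $I(l)$ is justified against $z$, and $x_i^{l-1}\prec_zx_i^{e(l)}$ by transitivity. Lemma~\ref{lem:just}(a) now gives $y_i\prec_zk$. This contradicts $y\in S_t\subseteq S_{t'}$.

Finally, under the original dates, $l$ is the only step in $I(l)$ with date at most $t(l)$. \qed

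\paragraph{Proof of Theorem~\ref{thm:char}.}
The description by plans follows from Lemmas~\ref{lem:plan} and~\ref{lem:redate}. It remains to show that $F_1(0)$ is the least MSPNE outcome.

\emph{Step 1: every MSPNE outcome lies in $S_1$.} Fix an MSPNE. Its continuation outcome is non-decreasing in the history. We show by downward induction that the outcome $y$ of any subgame starting at date $t$ lies in $S_t$. This is trivial for $t=T+1$.

By induction, $y\in S_{t+1}$. Suppose \eqref{eq:upset} holds for some $i\in N_t$ and $k$. Let $i$ deviate to $k$ at date $t$, and let $v$ be the resulting outcome. The deviation is upward, so $v\ge(k,y)$. Also $v\in S_{t+1}$, so $v\ge F_{t+1}(k,y)$. SC and CI then give $u_i(k,v)>u_i(y)$. If $v_i=k$, the deviation is profitable.

If $v_i>k$, let $v'$ be the outcome when $i$ instead stays at $k$ until the end. The others' strategies are monotone, so $v'\le v$. Subgame perfection gives $u_i(v)\ge u_i(k,v')$. By DP, $u_i(v)\ge u_i(k,v)>u_i(y)$, and the deviation is again profitable. Hence $y\in S_t$.

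\emph{Step 2: raises from $S_t$ do not pay.} Let $y\in S_t$, $i\in N_t$ and $k>y_i$. We claim that
\begin{equation}\label{eq:up}
u_i(k,v)\le u_i(y),\qquad\text{where }v=F_{t+1}(k,y).
\end{equation}
First, $u_i(b,y)\le u_i(y)$ for all $b\ge y_i$. Otherwise the raise to a minimal violating $b$ would be justified against $y$, and so against $F_{t+1}(b,y)$. If \eqref{eq:up} failed, we would thus have $u_i(k,v)>u_i(b,y)$ whenever $y_i\le b<k$. DP would give $y_i\prec_vk$, contradicting $y\in S_t$.

\emph{Step 3: the strategies.} At date $t$ and state $x$, let each mover choose her coordinate of $y=F_t(x)$. These strategies are monotone. Let $x'$ be the next state. Then $F_{t+1}(x')\le y$, and the two profiles agree on $N_t$. By Lemma~\ref{lem:closure}, $F_{t+1}(x')\in S_t$, and so $F_{t+1}(x')=y$. By downward induction, the outcome from date $t$ and state $x$ is $F_t(x)$.

\emph{Step 4: no one-shot deviation pays.} Keep this notation, and let $i\in N_t$ deviate to $b\ge x_i$. The outcome is $z=F_{t+1}(b,x')$. Put
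\[
w=z\wedge y,\qquad k=z_i\vee y_i,\qquad v=F_{t+1}(k,y),
\]
so that $v\ge z$ and $v\ge y$. We show that $u_i(z)\le u_i(w)\le u_i(y)$.

If $z_i\le y_i$, then $v=y$ and $z=w$. Otherwise $w_i<z_i$ and $k>y_i$. In that case, suppose $u_i(z)>u_i(w)$. Then DP gives $u_i(z)>u_i(w_i,z)$, SC gives $u_i(k,v)>u_i(y_i,v)$, and CI gives $u_i(k,v)>u_i(y)$. This contradicts \eqref{eq:up}, and proves the first inequality.

If $z_i\ge y_i$, then $z\ge F_{t+1}(x')=y$ and $w=y$. Otherwise $x_i\le w_i<y_i$. Then Lemma~\ref{lem:plan} gives $u_i(y)>u_i(w_i,y)$, and CI gives $u_i(y)>u_i(w)$. This proves the second inequality. \qed

\paragraph{Proof of Lemma~\ref{lem:upper}.}
\emph{Weights.} Define Katz weights by
\[
w(j)=1+\frac1{2d}\sum_{i\to j}w(i).
\]
The linear map on the right has $\ell^1$ norm at most $1/2$. So there is a solution with $w\ge1$ and $\sum_jw(j)\le2n$. It satisfies
\begin{equation}\label{eq:katz}
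\sum_{i\in B(j)}w(i)\le(2d+1)w(j).
\end{equation}
The \emph{level} $\lambda(i)=\lfloor\log w(i)\rfloor$ lies between $0$ and $\Lambda=\lfloor\log(2n)\rfloor$.

\emph{Blocks.} Fix integers $0=g_0<g_1<\dots<g_{d+1}$. The \emph{type} of $i$ is the least $s\in\{0,\dots,d\}$ such that no out-neighbour $j$ has $g_s<\lambda(j)-\lambda(i)<g_{s+1}$. It exists because $i$ has at most $d$ out-neighbours. Let $\hat\lambda(i)$ be $\lambda(i)$ rounded up to a multiple of $g_{s+1}$. A \emph{block} consists of the vertices with a given type and a given $\hat\lambda$. Each block receives its own interval of dates, and blocks with larger $\hat\lambda$ come earlier.

For $i$ of type $s$, call $j$ \emph{near} $i$ if $i\in B(j)$ and $\lambda(j)-\lambda(i)\le g_s$. If $i\in B(j)$ and $j$ is not near $i$, then $\hat\lambda(j)\ge\lambda(i)+g_{s+1}>\hat\lambda(i)$. So $j$ is strictly earlier than $i$.

\emph{Dates within a block.} Process a block of type $s$ in order of decreasing weight. Give each vertex $i$ a date different from those of the processed vertices with which it shares a near vertex. At most $d+1$ vertices $j$ are near $i$, and each has $w(j)<2^{g_s+1}w(i)$. By \eqref{eq:katz}, each such $B(j)$ has fewer than $(2d+1)2^{g_s+1}$ members of weight at least $w(i)$. So $C2^{g_s}$ dates suffice for the block, where $C=2(d+1)(2d+1)$.

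This is a ranking. If two members of $B(j)$ shared a date no later than that of $j$, they would lie in one block and $j$ would be near both, which we have excluded.

\emph{Counting.} If $g_1=1$, every vertex has type 0, and we use at most $C(\Lambda+1)\le C\log(4n)$ dates. For the second bound, take $g_{d+1}=\Lambda$ and $g_s=\lfloor\frac12\log g_{s+1}\rfloor$ for $s=d,\dots,1$. For large $n$ this sequence is admissible, and $g_1=\Theta(\log^{(d+1)}n)$. There are at most $3\Lambda/g_{s+1}$ blocks of type $s$. Moreover $2^{g_s}/g_{s+1}\le1/g_1$: this is an equality for $s=0$, and it follows from $g_{s+1}\ge4^{g_s}$ for $s\ge1$. So we use at most $3C(d+1)\Lambda/g_1$ dates. \qed

\paragraph{Proof of Lemma~\ref{lem:forest}.}
A raise of $i$ to $k$ is justified against $x$ exactly when $\Delta_{ik}(x)=1$. For $k=1,\dots,m$ in turn, visit $G_k$ in depth-first preorder. Raise each visited player from $k-1$ to $k$, and date the step by her depth. The scope of a step is then the subtree of its owner. At the end of the scope, all her relatives in $G_k$ play $k$ and everyone plays at least $k-1$. This is a synchronous plan from $0$ to the greatest profile.

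Conversely, take a plan from $0$ to the greatest profile that is feasible for $\cN$, and fix $k$. Let $l_i$ be the step at which $i$ first plays at least $k$, and put $\delta_k(i)=t(l_i)$. This step is justified, so $l_j\le e(l_i)$ for every relative $j$ of $i$ in $G_k$. Thus, for relatives, $l_i<l_j$ implies $l_j\in I(l_i)$ and $\delta_k(i)<\delta_k(j)$. It follows that every $i\in B(j)$ with $\delta_k(i)\le\delta_k(j)$ has $l_j\in I(l_i)$. The steps whose scopes contain $l_j$ have distinct dates, so $\delta_k$ is a ranking. \qed

\paragraph{Proof of Lemma~\ref{lem:lower1}.}
A \emph{system} consists of forests $G_1,\dots,G_m$ on a common vertex set, with some vertices marked as \emph{terminals}. It has \emph{strength} $g$ if every common ranking gives some terminal a date of at least $g$. It has \emph{shape} $c=(c_1,\dots,c_m)$ if two conditions hold. First, every vertex has at most $c_k$ ancestors in $G_k$, for each $k$. Second, every terminal has \emph{room} in some $G_b$, meaning that it has fewer than $c_b$ ancestors there.

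To \emph{hang} a system below a vertex $v$ in $G_a$ is to add a disjoint copy of it and make the $G_a$-roots of the copy children of $v$ in $G_a$. We use the following observation.
\begin{quote}
$(*)$ If $K$ copies hang below $v$, then under any common ranking $\delta$, one of them has all its dates at least $\min\{K,\delta(v)+1\}$.
\end{quote}
Indeed, there are at most $K-1$ smaller dates, and each is used by at most one descendant of $v$ in the forest concerned.

Choose shapes $c^0,c^1,\dots,c^{q-1}$, each obtained from its predecessor by adding 1 to one coordinate, with
\[
c^0=(0,1,0,\dots,0),\qquad c^1=(1,1,0,\dots,0),\qquad c^{q-1}=(T-1,\dots,T-1).
\]
For $1\le j\le q-1$ and large $K$, we construct a system of shape $c^j$ and strength $K$ with $2^{O(K\log^{(j)}K)}$ vertices. The case $j=q-1$ is the lemma.

\emph{Construction.} Let $a$ be the coordinate in which $c^j$ exceeds $c^{j-1}$. Let $U$ be a system of shape $c^{j-1}$ and strength $g\ge1$. Start from a single terminal and perform $\lceil K/g\rceil$ rounds. In each round, do the following for every current terminal $v$.
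\begin{enumerate}
\item Choose $G_b$ in which $v$ has room under $c^j$, and hang $K$ single vertices below $v$ in $G_b$.
\item If $b=a$, choose $b'\in\{1,2\}\setminus\{a\}$, and hang $K$ single vertices below each of those vertices in $G_{b'}$.
\item The vertices added last are roots in $G_a$. Hang $K$ copies of $U$ below each of them in $G_a$.
\end{enumerate}
The terminals of these copies of $U$ replace the current terminals.

\emph{Shape.} The vertices added in 1 respect $c^j$ by the choice of $b$. Those added in 2 have a single ancestor, which is in $G_{b'}$, and $c^j_{b'}\ge1$. Each vertex in a copy of $U$ gains exactly one ancestor, which is in $G_a$. So it respects $c^j$, and the new terminals keep their room.

\emph{Strength.} Fix a common ranking of the final system, and suppose that a terminal $v$ of some round has date at least $s$. By repeated use of $(*)$, one of the copies of $U$ created for $v$ has all dates at least $\min\{K,s+1\}$. The ranking restricts to a common ranking of that copy, and it remains one when its dates are shifted to start at 1. So a terminal of the copy has date at least
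\[
\min\{K,s+1\}+g-1\ge\min\{K,s+g\}.
\]
After $\lceil K/g\rceil$ rounds the system has strength $K$.

\emph{Size.} A round multiplies the number of vertices by at most $4K^3|U|$. For $j=1$, take $U$ to be a single terminal and $g=1$. The logarithm of the size is then $O(K\log K)$. For $j\ge2$, take $g=\lceil\log K\rceil$ and obtain $U$ by induction. The logarithm of the size is then
\[
\lceil K/g\rceil\cdot O\big(\log K+g\log^{(j-1)}g\big)=O\big(K\log^{(j)}K\big),
\]
as required. \qed

\paragraph{Proof of Lemma~\ref{lem:lowerr}.}
A \emph{configuration} is an array $(v_{k,s})_{1\le k,s\le p}$ of vertices in which $v_{k,s}$ has depth $s$ in $G_k$. Start with $p^2$ vertices, where $v_{k,1},\dots,v_{k,p}$ form a path in $G_k$ and are isolated in the other forests.

To expand a configuration, add $pK+1$ new vertices for each permutation $(k_1,\dots,k_p)$ of $\{1,\dots,p\}$. Each of them is a root in $G_{k_1}$, and a child of $v_{k_s,s-1}$ in $G_{k_s}$ for $s\ge2$. Each such vertex $v$ and each $s$ give a successor configuration, in which $v$ replaces $v_{k_s,s}$. Expand the initial configuration, then all its successors, and so on for $p^2K$ generations. A configuration has $O(K)$ successors, so there are $2^{O(K\log K)}$ vertices.

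Suppose that the rankings $\delta_k$ give no vertex $p$ distinct dates. For an expanded configuration, put $M_{k,s}=\delta_k(v_{k,s})$. We show that some successor has a larger value of $\sum_{k,s}M_{k,s}$. This is a contradiction, because the sum is a positive integer at most $p^2K$ and cannot rise $p^2K$ times.

Choose a permutation greedily, as in the moving knife procedure of \citet{ds}: let $k_s$ minimize $M_{k,s}$ among the indices $k$ not yet chosen. In any one forest, at most $K$ children of a vertex have a date no later than their parent's. So one of the $pK+1$ vertices $v$ added for this permutation has $\delta_{k_{s+1}}(v)>M_{k_{s+1},s}$ for all $s<p$. If also $\delta_{k_s}(v)\le M_{k_s,s}$ for all $s$, then
\[
\delta_{k_s}(v)\le M_{k_s,s}\le M_{k_{s+1},s}<\delta_{k_{s+1}}(v)\qquad(s<p),
\]
and $v$ has $p$ distinct dates. Hence $\delta_{k_s}(v)>M_{k_s,s}$ for some $s$, and replacing $v_{k_s,s}$ by $v$ raises the sum. \qed

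\paragraph{Proof of Proposition~\ref{prop:effort}.}
We revisit the uses of DP in the proof of Theorem~\ref{thm:char}. In a partition the deviator never moves again, so Step 1 does not need DP. In Step 4, actions now form a chain, and DP is used only when $z_i>y_i$. In that case $w=y$ and $z=v$, so the required inequality is \eqref{eq:up} itself. It is therefore enough to prove \eqref{eq:up}.

In an effort game, a raise of player $j$ to $b$ is justified against $x$ exactly when $\Delta_{jb}(x)>0$. This implies $\Delta_{j,\min\{b,c\}}(x\wedge c)>0$ for every $c\ge1$. Now cap all profiles of a plan at $c\ge0$, and delete the steps that become trivial. Deleting steps removes no surviving step from a scope, so the result is again a plan. Lemmas~\ref{lem:plan} and~\ref{lem:redate} therefore give
\[
F_{t+1}(x)\wedge c\le F_{t+1}(x\wedge c)\quad\text{for all $x$ and $c$.}
\]
For $y,i,k,v$ as in \eqref{eq:up}, it follows that $v\wedge c\le F_{t+1}(c,y)$.

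With $c=y_i$ this gives $v\wedge c\le y\le v$, so $u_i(y_i,v)=u_i(y)$. With $c=y_i+1$ it gives $\Delta_{ic}(v)\le\Delta_{ic}(F_{t+1}(c,y))\le0$, because $y\in S_t$. All higher increments are then non-positive at $v$. Hence $u_i(k,v)\le u_i(y_i,v)=u_i(y)$, which is \eqref{eq:up}.

Thus any profile guaranteed by the synchronous game is at most $\phi(T)$. The partition constructed in the proof of Theorem~\ref{thm:cost} has $\phi(\cN)\ge\phi(T)$ by an argument that uses only SC, so it guarantees that profile. The lower bound applies because forest games are effort games. \qed

\end{document}
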